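\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\PU}{P\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[Universal twist for arbitrary actions]{Universal twist in equivariant K-theory for arbitrary actions of locally compact groups}
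\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every locally compact group $G$ we construct an equivariant projective unitary stable bundle which is universal over all paracompact $G$-spaces, proper or not. Homotopy classes of equivariant maps to its base correspond to concordance classes of stable bundles, and form the kernel of the map from third integral equivariant cohomology to continuous real cohomology. For proper actions they correspond to isomorphism classes, and the kernel is the whole group. We determine the homotopy type of the base, and for Lie groups we compare the notions of stability that are in use. Finally we show that a compactly generated or countable discrete group has the classification by third cohomology for all of its actions if and only if it acts properly on a tree or on the line. This extends results of B\'arcenas, Espinoza, Joachim and Uribe on proper actions of discrete groups.
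\end{abstract}

\maketitle

\section*{Introduction}

A principal bundle $P\to X$ for the projective unitary group $\PU(\HH)$ of a Hilbert space has an associated bundle of Fredholm operators, and the homotopy groups of its space of sections are the twisted K-theory groups of $X$ \cite{AS}. All such twists are pulled back from a universal one, and they are classified by $H^3(X;\Z)$ \cite{DD}. When a group $G$ acts on $X$, the twists are the equivariant bundles which are \emph{stable}, meaning that their fibres contain enough representations. One would like the same two statements to hold for them.

B\'arcenas, Espinoza, Joachim and Uribe \cite{BEJU} obtained both statements for proper actions of discrete groups. They glue universal bundles for the orbit types $G/K$, and they show with the orbit $SU(3)/SO(3)$ that their local models fail for Lie groups. L\"uck and Uribe \cite[Theorem 15.17]{LU} allow $G$ to be a Lie group, but they use the norm topology and almost free $G$-CW complexes; Sati and Schreiber \cite{SS} give another approach for discrete groups. Isotropy groups of positive dimension force one to use the strong topology. Espinoza and Uribe \cite{EU} showed that the local cross sections needed in \cite{LU} then fail to exist, and they left open the existence of a universal bundle. For compact Lie groups, and bundles assumed to be equivariantly locally trivial, one can use the join construction of tom Dieck \cite[I.8]{tD1}. It depends on invariant partitions of unity, which a general action does not have.

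More is known about the cohomological classification alone. It is proved in \cite{AS} for compact Lie groups and in \cite{TXL} for proper Lie groupoids; see also \cite{FHT}. Up to Morita equivalence, the twists of a locally compact groupoid form its second sheaf cohomology group with circle coefficients \cite{KMRW,Tu}.

In this paper we remove both discreteness and properness from the construction of the universal bundle. Our main result is Theorem \ref{main}. For any locally compact group $G$ it gives a stable bundle $\EE$ over
$$\BB=\Map(G,E\PU(\HH))/\PU(\HH)$$
from which every stable bundle over every paracompact $G$-space $X$ is pulled back, and it gives bijections
$$[X,\BB]^G\cong\frac{\Bun^G_{st}(X)}{\text{concordance}}\cong\ker\big(H^3(EG\times_GX;\Z)\to H^3_c(G,X)\big).$$
Here $H^*_c(G,X)$ is the continuous real cohomology of the action. For proper actions the bijections become
$$[X,\BB]^G\cong\Bun^G_{st}(X)\cong H^3(EG\times_GX;\Z).$$

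The paper has five chapters. Chapter \ref{ch1} collects what we need about $\PU(\HH)$ and about equivariant cohomology. In Chapter \ref{ch2} we call a bundle stable if it absorbs the regular representation, a condition which makes sense without slices, and we classify stable bundles up to isomorphism. The result refines the Morita classification of \cite{KMRW,Tu}. Its proof combines Fell's absorption principle, used as in the stabilization trick of Packer and Raeburn \cite{PR}, with a resolution in the style of Segal \cite{Seg}.

In Chapter \ref{ch3} we construct the universal bundle and, for second countable $G$, find the weak homotopy type of $\BB^H$ for every closed subgroup $H$. Our model is a relative of the mapping space models of May \cite{May} and of the functor categories of \cite{MS,GMM,BEJU}. We take maps from $G$ after passing to the universal space, so that no bundle over an orbit has to be trivialized.

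Chapter \ref{ch4} is about proper actions of Lie groups. We prove that our notion of stability is the local one of \cite{BEJU}, so that Theorem \ref{main} extends the main theorem of that paper. We then answer the existence question of \cite{EU}, where stability is only required point by point. For that notion $\EE$ is universal over $G$-CW complexes and over spaces with finite dimensional quotient, while no bundle is universal over all paracompact spaces.

Finally, in Chapter \ref{ch5} we ask for which groups the word ``proper'' can simply be deleted from the classification. Among compactly generated groups and countable discrete groups, they are exactly those that act properly on a tree or on the line. We do not settle this question for other groups.

\subsection*{Notation}
Throughout, $G$ is a locally compact Hausdorff group with left Haar measure, and $I=[0,1]$. Paracompact spaces are Hausdorff, products have the product topology, and mapping spaces have the compact open topology. We write $[X,Y]^G$ for the set of $G$-homotopy classes of $G$-maps, and $E\Gamma\to B\Gamma$ for Milnor's join with its coarse topology. Principal bundles are locally trivial. We fix a Hilbert space $\HH$ of dimension $\max(\aleph_0,\dim L^2(G))$, which is separable when $G$ is second countable. We put $\HH_G=L^2(G)\otimes\HH$, with the left regular representation $\lambda$ on the first factor.

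\section{The group $\PU(\HH)$ and equivariant cohomology}\label{ch1}

\subsection{Topology of $\PU(\HH)$}
Give $\UU=\UU(\HH)$ the strong topology and put $\PU=\UU/S^1$. For separable $\HH$ this is the topology used in \cite{BEJU}; see \cite[\S 2]{EU}. The map $\UU\to\PU$ has local sections, obtained by making a nonzero matrix coefficient positive.

The following construction is due to Dixmier and Douady \cite{DD}. Write $\HH=L^2(I,\HH')$. Let $J_t$ and $J'_t$ be the isometries that compress a function affinely to $[0,t]$ and to $[t,1]$, with $J_0=J'_1=0$, and set
\begin{equation}\label{star}
u\star_tv=J_tuJ_t^*+J'_tv(J'_t)^*,\qquad u,v\in\UU .
\end{equation}
The operators $J_t,J_t^*$ are strongly continuous for $t>0$, and $J_t^*\to0$ strongly as $t\to0$; the same holds for $J'_t$ at the other end. Hence \eqref{star} is continuous on $\UU\times\UU\times I$. For fixed $t$ it is a homomorphism $\UU\times\UU\to\UU$. Moreover $u\star_0v=v$, $u\star_1v=u$, and $z\star_tz=z$ for $z\in S^1$. In particular $\UU$ is contractible.

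\subsection{Cohomology of an action}
For a $G$-space $X$, let $X_\bullet$ be the nerve of the action groupoid,
$$X_p=(G^{p+1}\times X)/G\cong G^p\times X.$$
Let $A$ be a topological group on which $G$ acts continuously by automorphisms. It defines a sheaf $\underline A$ on $X_\bullet$, whose sections over an open subset of $X_p$ are the $G$-maps to $A$ from its preimage in $G^{p+1}\times X$. On each $X_p$ this is isomorphic to the sheaf of continuous $A$-valued functions.

For abelian $A$ we write $H^n_G(X;A)$ for the cohomology of $\underline A$ on $X_\bullet$, as defined in \cite[\S 5]{Del}. It is the abutment of a spectral sequence with $E_1^{pq}=H^q(X_p;\underline A)$. The row $q=0$ is the complex
$$C^p(X;A)=\Map(G^{p+1}\times X,A)^G,$$
whose differential $d$ is the alternating sum of the omissions of a variable in $G^{p+1}$. We denote the cohomology of $C^\bullet(X;\R)$ by $H^n_c(G,X)$. For discrete $G$ this is the group cohomology $H^n(G;C(X,\R))$.

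\begin{lemma}\label{coh}
\textup{(a)} The group $H^n_G(X;\Z)$ is naturally isomorphic to the sheaf cohomology group $H^n(EG\times_GX;\Z)$. In particular it is $G$-homotopy invariant.

\textup{(b)} If $X$ is paracompact and $A$ is abelian and contractible, then $H^n_G(X;A)$ is the cohomology of $C^\bullet(X;A)$.
\end{lemma}

\begin{proof}
(a) The map $(EG\times X)_\bullet\to X_\bullet$ is a homotopy equivalence in each degree, so it induces an isomorphism of spectral sequences. Its source is the \v Cech nerve of $EG\times X\to EG\times_GX$. This map has local sections, so it satisfies cohomological descent \cite[5.3.5]{Del}.

(b) Each $X_p$ is paracompact, being the product of a paracompact space with a locally compact paracompact one. An $A$-valued function defined near a closed set can be cut off by means of a contraction of $A$ and a Urysohn function. So $\underline A$ is soft on $X_p$, and only the row $q=0$ is nonzero.
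\end{proof}

For paracompact $X$, the sequence $\Z\to\R\to S^1$ therefore gives an exact sequence
\begin{equation}\label{les}
H^2_G(X;\Z)\xrightarrow{\iota}H^2_c(G,X)\xrightarrow{\exp}H^2_G(X;S^1)\xrightarrow{\beta}H^3_G(X;\Z)\xrightarrow{\iota}H^3_c(G,X).
\end{equation}

Following Palais \cite{Pal}, call $O\subset X$ \emph{small} if every point of $X$ has a neighborhood $V$ such that $\{g: gO\cap V\ne\emptyset\}$ is relatively compact. We say that $X$ is \emph{proper} if it is covered by small open sets and both $X$ and $X/G$ are paracompact. Proper $G$-CW complexes are examples, and so are separable metrizable spaces that are covered by small open sets. The next lemma is the usual averaging argument.

\begin{lemma}\label{cutoff}
If $X$ is proper, then $H^n_c(G,X)=0$ for $n>0$.
\end{lemma}

\begin{proof}
Choose continuous functions $f_i\ge0$ supported in small sets and with no common zero. The functions $F_i(x)=\int_Gf_i(g^{-1}x)\,dg$ are continuous and invariant. Take a locally finite invariant partition of unity $\phi_i$ with supports in $\{F_i>0\}$, and put $c=\sum\phi_if_i/F_i$. Then $\int_Gc(g^{-1}x)\,dg=1$, and locally in $x$ the integrand is supported in a fixed compact set. The operator
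\begin{equation}\label{avg}
(h\omega)(g_0,\dots,g_{n-1},x)=\int_Gc(g^{-1}x)\,\omega(g,g_0,\dots,g_{n-1},x)\,dg
\end{equation}
satisfies $dh+hd=1$ in positive degrees.
\end{proof}

\subsection{The lifting obstruction}
Let $G$ act on a topological group $\Gamma$ as above. An \emph{equivariant principal $\Gamma$-bundle} is a principal bundle $P\to X$ with a continuous lift of the action such that $g(p\gamma)=(gp)(g\gamma)$. These are the same as the $\underline\Gamma$-torsors on $X_\bullet$: a torsor gives a bundle on $X_0$, an action from the two faces of $X_1$, and associativity from $X_2$. The action on $\Gamma$ is trivial unless we specify one.

Let $A\to\widetilde\Gamma\to\Gamma$ be a $G$-equivariant central extension with local sections. The local lifts of $P$ to $\widetilde\Gamma$ form a gerbe, which has a class $\delta(P)\in H^2_G(X;A)$. We use the following properties of this boundary map, valid in any topos \cite[IV.3.4, IV.4.2]{Gir}. It is natural in the extension and in the simplicial space. It vanishes if and only if $P$ lifts to an equivariant principal $\widetilde\Gamma$-bundle. For abelian $\widetilde\Gamma$ it is, up to a sign, the connecting homomorphism.

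From now on a \emph{bundle} is an equivariant principal $\PU$-bundle. The extension $S^1\to\UU\to\PU$ gives classes
$$\delta(P)\in H^2_G(X;S^1),\qquad\DD(P):=\beta\delta(P)\in H^3_G(X;\Z).$$
By naturality and the proof of Lemma \ref{coh}(a), $\DD(P)$ is the ordinary Dixmier--Douady class of $EG\times_GP\to EG\times_GX$. Naturality for the tensor product homomorphism $\UU\times\UU\to\UU(\HH\otimes\HH)\cong\UU$ gives $\delta(P\otimes Q)=\delta(P)+\delta(Q)$.

\section{Equivariant stable projective unitary bundles and their classification}\label{ch2}

\subsection{Stable bundles}
Let $Z$ be the space of unitary maps $\HH\to\HH\otimes\HH_G$, with the strong topology. The group $\PU$ acts on $Z/S^1$ on the left through $u\otimes1$, and on the right by precomposition. The \emph{stabilization} of a bundle $P$ is the bundle
$$P^{\st}=P\otimes\HH_G=P\times_{\PU}(Z/S^1),\qquad g[p,w]=[gp,(1\otimes\lambda_g)w].$$

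\begin{definition}\label{stable}
A bundle $P$ is \emph{stable} if $P\cong P^{\st}$. We write $\Bun^G_{st}(X)$ for the set of isomorphism classes of stable bundles over $X$. Two bundles over $X$ are \emph{concordant} if they are isomorphic to the two ends of a bundle over $X\times I$.
\end{definition}

Stabilization commutes with pullback. Hence pullbacks of stable bundles are stable, and a concordance between stable bundles can be replaced by its stabilization.

\begin{lemma}\label{stab}
For every bundle $P$, the bundle $P^{\st}$ is stable, is concordant to $P$, and satisfies $\delta(P^{\st})=\delta(P)$.
\end{lemma}

\begin{proof}
Fell's absorption principle gives $\HH_G\otimes\HH_G\cong\HH_G$ as representations, so $P^{\st}$ is stable.

The bundle $P^{\st}$ is induced from the equivariant principal bundle $P\times\UU(\HH_G)$, on whose second factor $G$ acts by left multiplication through $\lambda$. The central extension $\UU\times\UU(\HH_G)\to\PU\times\UU(\HH_G)$ maps to $\UU\to\PU$ both by projection and by tensor product. Both maps are the identity on $S^1$, so $\delta(P^{\st})=\delta(P)$.

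Fix $w\in Z$ and define homomorphisms $\theta_t:G\times\UU\to\UU$ by
$$\theta_t(g,u)=\big(w^{-1}(u\otimes\lambda_g)w\big)\star_tu.$$
They are the identity on scalars, so they descend to a continuous family of homomorphisms $G\times\PU\to\PU$. Divide $P\times I\times\PU$ by the relation $(pu,t,v)\sim(p,t,\theta_t(e,u)v)$, and set $g[p,t,v]=[gp,t,\theta_t(g,1)v]$. This is a bundle over $X\times I$ with ends $P$ and $P^{\st}$.
\end{proof}

\subsection{Classification of stable bundles}
Let $D$ be the quotient of $\UU\times\UU$ by the diagonal circle. It is a central extension of $\PU\times\PU$ by $S^1$.

\begin{lemma}\label{fell}
Let $P,Q$ be bundles over a $G$-space $X$, and let $R$ be an equivariant principal $D$-bundle lifting $P\times_XQ$. Suppose that there is a continuous map $s:R\to\UU$, not necessarily $G$-invariant, with $s(r[u,v])=v^{-1}s(r)u$. Then $P^{\st}\cong Q^{\st}$.
\end{lemma}

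\begin{proof}
Write $\HH\otimes\HH_G=L^2(G,\HH\otimes\HH)$ and define unitary operators by
$$(\Sigma(r)\xi)(h)=\big(s(h^{-1}r)\otimes1\big)\xi(h).$$
Testing on continuous $\xi$ of compact support shows that $\Sigma$ is strongly continuous. Writing $u,v,\lambda_g$ also for their amplifications, we have
$$\Sigma(r[u,v])=v^{-1}\Sigma(r)u,\qquad\Sigma(gr)=\lambda_g\Sigma(r)\lambda_g^{-1}.$$
Both $P^{\st}$ and $Q^{\st}$ have the form $R\times_D(Z/S^1)$, with $[u,v]$ acting through $u$ and through $v$ respectively. By the first identity, $[r,w]\mapsto[r,\Sigma(r)w]$ is a well defined map of principal bundles $P^{\st}\to Q^{\st}$. By the second it is equivariant.
\end{proof}

\begin{lemma}\label{onto}
If $X$ is paracompact, every class $a\in H^2_G(X;S^1)$ is $\delta(P)$ for some bundle $P$.
\end{lemma}

\begin{proof}
Let $T\subset\UU$ be the abelian group of multiplications by measurable functions $I\to S^1$. It is contractible: replace a function by $1$ on $[t,1]$. Put $M=\Map(G,T)$, with $(gm)(h)=m(g^{-1}h)$. This group is contractible too. Evaluation at $e$ identifies $C^p(X;M)$ with $\Map(G^{p+1}\times X,T)$. The latter complex is exact in positive degrees, as one sees by inserting $e$ as first variable. By Lemma \ref{coh}(b), $H^2_G(X;M)=0$.

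The constants form a subgroup $S^1\subset M$. The map $M\to M/S^1$ has local sections, obtained near the identity by making $\int_0^1m(e)$ positive. The long exact sequence now gives an equivariant principal $M/S^1$-bundle with boundary $a$.

Let $\UU^\lambda$ be the group $\UU(\HH_G)$ with $G$ acting by conjugation through $\lambda$. Multiplication on $\HH_G=L^2(G,\HH)$ is a continuous equivariant homomorphism $M\to\UU^\lambda$ which is the identity on $S^1$. Extending the structure group, we get an equivariant principal $\UU^\lambda/S^1$-bundle $Q$ with $\delta(Q)=a$.

It remains to untwist the structure group. Let $\Lambda$ be the space $\UU(\HH_G)$ with $G$ acting by left multiplication through $\lambda$. It is an equivariant left torsor under $\UU^\lambda$, and an equivariant right torsor under $\UU(\HH_G)\cong\UU$ with the trivial action. So $P=Q\times_{\UU^\lambda/S^1}(\Lambda/S^1)$ is a bundle in our sense. The contracted product with $\Lambda$ takes local lifts of $Q$ to local lifts of $P$, compatibly with their automorphism sheaf $\underline{S^1}$. Hence the two gerbes are equivalent, and $\delta(P)=a$.
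\end{proof}

\begin{theorem}\label{class}
For every paracompact $G$-space $X$, the map
$$\delta:\Bun^G_{st}(X)\To H^2_G(X;S^1)$$
is a bijection which takes tensor products to sums. Hence there is an exact sequence of abelian groups
$$H^2_G(X;\Z)\to H^2_c(G,X)\to\Bun^G_{st}(X)\xrightarrow{\DD}H^3_G(X;\Z)\xrightarrow{\iota}H^3_c(G,X).$$
\end{theorem}

\begin{proof}
Surjectivity follows from Lemmas \ref{onto} and \ref{stab}. Let $P,Q$ be stable with $\delta(P)=\delta(Q)$. The obstruction to lifting $P\times_XQ$ to $D$ is $\delta(P)-\delta(Q)=0$, so there is a lift $R$. Let $D$ act on $\UU$ by $[u,v]\cdot w=vwu^{-1}$. The fibre bundle $R\times_D\UU\to X$ has contractible fibre and paracompact base, so it has a section \cite{Dold}. A section is a map $s$ as in Lemma \ref{fell}. Thus $P\cong P^{\st}\cong Q^{\st}\cong Q$. The exact sequence is \eqref{les}.
\end{proof}

\section{Universal equivariant projective unitary stable bundle for arbitrary actions}\label{ch3}

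\subsection{A model for the universal bundle}
Let $\PU$ act pointwise on the right of $\Map(G,E\PU)$, and let $G$ act on the left by $(g\phi)(h)=\phi(hg)$. These actions commute, and they are continuous because $G$ is locally compact. Define
$$\EE_0=\Map(G,E\PU),\qquad\BB=\EE_0/\PU,\qquad\EE=\EE_0^{\st}.$$
Evaluation at $e$ is a $\PU$-map $\EE_0\to E\PU$, so $\EE_0\to\BB$ is the pullback of Milnor's bundle and is locally trivial. The action of $G$ on $\BB$ is continuous because the quotient map is open. So $\EE_0$ is a bundle over $\BB$, and $\EE$ is a stable bundle over $\BB$.

\begin{proposition}\label{coind}
Let $X$ be a paracompact $G$-space. Every bundle over $X$ is isomorphic to $f^*\EE_0$ for some $G$-map $f:X\to\BB$. Two $G$-maps $f_0,f_1$ are $G$-homotopic if and only if $f_0^*\EE_0$ and $f_1^*\EE_0$ are concordant.
\end{proposition}

\begin{proof}
For a bundle $P$, the $G\times\PU$-maps $P\to\EE_0$ correspond to the $\PU$-maps $\varphi:P\to E\PU$, by the rule $p\mapsto(h\mapsto\varphi(hp))$. The same holds for homotopies. Since $P$ is numerable as a principal bundle, such a $\varphi$ exists and is unique up to $\PU$-homotopy \cite[\S 14.4]{tD2}. Thus $P$ is pulled back from $\EE_0$ by a $G$-map which is unique up to $G$-homotopy. Applied to a bundle over $X\times I$, this shows that concordant bundles have $G$-homotopic classifying maps. Conversely, a $G$-homotopy pulls $\EE_0$ back to a concordance.
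\end{proof}

\begin{theorem}\label{main}
Let $G$ be a locally compact group and $X$ a paracompact $G$-space.
\begin{enumerate}
\item Every stable bundle over $X$ is isomorphic to $f^*\EE$ for some $G$-map $f:X\to\BB$.
\item For $G$-maps $f_0,f_1:X\to\BB$ the following are equivalent: the maps are $G$-homotopic; the bundles $f_0^*\EE$ and $f_1^*\EE$ are concordant; $\DD(f_0^*\EE)=\DD(f_1^*\EE)$. The class $\DD$ gives a natural bijection
$$[X,\BB]^G\cong\ker\big(\iota:H^3_G(X;\Z)\to H^3_c(G,X)\big).$$
\item If $X$ is proper, or more generally if $H^2_c(G,X)=H^3_c(G,X)=0$, then pullback of $\EE$ and the class $\DD$ give natural bijections
$$[X,\BB]^G\cong\Bun^G_{st}(X)\cong H^3(EG\times_GX;\Z).$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $P\cong f^*\EE_0$ is stable, then $f^*\EE\cong P^{\st}\cong P$.

(2) Put $P_i=f_i^*\EE$. A $G$-homotopy gives a concordance, and concordant bundles have the same class $\DD$ by Lemma \ref{coh}(a).

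Suppose that $\DD(P_0)=\DD(P_1)$. By \eqref{les} there is a cocycle $\omega\in C^2(X;\R)$ with $\delta(P_1)=\delta(P_0)+\exp[\omega]$. Let $t$ be the coordinate on $I$. By Theorem \ref{class}, the class $\mathrm{pr}^*\delta(P_0)+\exp[t\omega]$ on $X\times I$ comes from a stable bundle, and its ends are isomorphic to $P_0$ and $P_1$. So $P_0$ and $P_1$ are concordant.

Suppose now that $P_0$ and $P_1$ are concordant. By Proposition \ref{coind} concordance is transitive, and by Lemma \ref{stab} each $P_i$ is concordant to $f_i^*\EE_0$. So $f_0^*\EE_0$ and $f_1^*\EE_0$ are concordant, and $f_0$ and $f_1$ are $G$-homotopic.

The image of $[X,\BB]^G$ in $H^3_G(X;\Z)$ is $\ker\iota$, by (1) and Theorem \ref{class}.

(3) By Theorem \ref{class} and Lemma \ref{cutoff}, $\DD$ is a bijection from $\Bun^G_{st}(X)$ to $H^3_G(X;\Z)$. Now apply (1), (2) and Lemma \ref{coh}(a).
\end{proof}

\begin{rem}
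Neither concordance nor the kernel can be omitted from (2). Let $X$ be a point. For $G=\Z^2$, Theorem \ref{class} gives a circle of isomorphism classes of stable bundles, and they are all concordant. For $G=\Z^3$ the map $\iota$ is the inclusion $\Z\to\R$, so no nonzero class in $H^3(B\Z^3;\Z)$ comes from a bundle, stable or not.
\end{rem}

\subsection{The homotopy type of the classifying space}
In this section $G$ is second countable. Then $EG$, $E\PU$ and $\EE_0$ are separable and metrizable.

\begin{lemma}\label{metr}
The space $\BB$ is separable and metrizable. If $X$ is a metrizable $G$-space, then $EG\times_GX$ is metrizable.
\end{lemma}

\begin{proof}
In both cases we divide a metrizable space by a group $\Gamma$, and there is a $\Gamma$-map from that space to $E\Gamma$. The join coordinates give countably many functions $t_i$ on the quotient. The sets $O_i=\{t_i>0\}$ cover the quotient and admit sections, so they are metrizable. Choose bounded embeddings $e_i$ of the $O_i$ in Banach spaces. Then the functions $(t_i,t_ie_i)$, extended by zero, embed the quotient in a countable product of Banach spaces. Finally, $\BB$ is separable as an image of $\EE_0$.
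\end{proof}

\begin{rem}
If only proper actions are of interest, the base can be made proper. Let $\underline EG\subset L^1(G)$ be the convex set of nonnegative functions of integral one. Its balls of radius $1/2$ are small. The function $c$ in Lemma \ref{cutoff} gives a $G$-map from any proper $X$ to $\underline EG$, which is unique up to $G$-homotopy by convexity. So Theorem \ref{main}(3) also holds, for proper $X$, with the proper separable metrizable space $\underline EG\times\BB$ in place of $\BB$.
\end{rem}

The bundle $EG\times_G\EE$ has a classifying map $EG\times_G\BB\to B\PU$. Its adjoint is a $G$-map
$$\Psi:\BB\To\MM:=\Map(EG,B\PU),$$
where $B\PU$ is a $K(\Z,3)$. We shall see that the components of $\MM^H$ are indexed by $H^3_G(G/H;\Z)$.

\begin{theorem}\label{type}
For every closed subgroup $H\subset G$, the map $\Psi^H$ is a weak homotopy equivalence from $\BB^H$ to the union of the path components of $\MM^H$ indexed by the kernel of
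$$\iota:H^3_G(G/H;\Z)\to H^3_c(G,G/H).$$
For compact $H$ it is a weak homotopy equivalence $\BB^H\to\MM^H$. In particular, if $G$ is a Lie group, then $\pi_i(\BB^H)\cong H^{3-i}(BH;\Z)$ for $i\ge1$ at every base point, and also for $i=0$ when $H$ is compact.
\end{theorem}

\begin{proof}
For metrizable $X$ the space $EG\times X$ is metrizable, so the exponential law applies. With Lemma \ref{metr} it gives
$$[X,\MM]^G\cong[EG\times_GX,B\PU]\cong H^3_G(X;\Z).$$
Under this identification $\Psi\circ f$ corresponds to $\DD(f^*\EE)$.

Take $X=G/H\times Y$, where $Y$ is a simplicial complex with the metric topology and trivial action. By Theorem \ref{main}(2), the map $[Y,\BB^H]\to[Y,\MM^H]$ is injective, and its image consists of the classes $z$ with $\iota(z)=0$.

We claim that $\iota(z)=0$ as soon as $\iota(z|_{G/H\times\{y\}})=0$ for all $y\in Y$. Represent $\iota(z)$ by a cocycle $\omega$. The open stars $O_j$ of $Y$ are contractible, so the restriction of $z$ to $G/H\times O_j$ is pulled back from a point of $O_j$. Hence $\omega=db_j$ on $G/H\times O_j$. A partition of unity $\phi_j$ on $Y$ subordinate to the $O_j$ consists of invariant functions, so $\omega=d(\sum\phi_jb_j)$. This proves the claim.

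Let $\MM'$ be the union of components in the statement. We have shown that $[Y,\BB^H]\to[Y,\MM']$ is bijective for every $Y$ of the homotopy type of a CW complex. So $\BB^H\to\MM'$ is a weak homotopy equivalence. For compact $H$ the space $G/H$ is proper, and $\iota=0$ by Lemma \ref{cutoff}. If $G$ is a Lie group, then $EG/H$ is a model for $BH$, and $\MM^H$ is weakly equivalent to $\Map(BH,B\PU)$.
\end{proof}

\section{Local objects for proper actions of Lie groups}\label{ch4}

In this chapter $G$ is a second countable Lie group and $X$ is proper. Every $x\in X$ has a slice $Y$ \cite{Pal}. With $K=G_x$, the set $GY\cong G\times_KY$ is open, and $P|_{GY}\cong G\times_KP|_Y$ for every bundle $P$.

For a continuous homomorphism $f:K\to\PU$, let $\widetilde K=f^*\UU$ and let $\tilde f:\widetilde K\to\UU$ be the canonical lift. A representation of $\widetilde K$ has \emph{weight one} if the central circle acts by scalar multiplication. As in \cite{BEJU}, $f$ is \emph{stable} if $\tilde f$ contains each irreducible representation of weight one infinitely often. We write $\PU_f$ for $\PU$ with $K$ acting by left multiplication through $f$.

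\begin{definition}
A bundle $P$ is \emph{locally standard} if every $x$ has a slice $Y$ such that $P|_Y\cong Y\times\PU_f$ as $G_x$-equivariant bundles, for a stable homomorphism $f$. It is \emph{pointwise stable} if each $G_x$ acts on the fibre $P_x$ through a stable homomorphism.
\end{definition}

The first notion is the definition of stability in \cite{BEJU}. There the slice is also required to be $G_x$-contractible, which makes no difference when such slices can be taken arbitrarily small, as in smooth $G$-manifolds. The second notion is the one used in \cite{EU}. Clearly the first implies the second.

\subsection{Stable bundles are locally standard}

\begin{lemma}\label{lift}
Let $K=G_x$ act on $P_x$ through $f$. For a sufficiently small slice $Y$ at $x$ we have $P|_Y\cong Y\times\PU$, with action $k(y,u)=(ky,\alpha(\tilde k,y)u)$ for any lift $\tilde k$ of $k$. Here $\alpha:\widetilde K\times Y\to\UU$ is continuous and satisfies
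$$\alpha(\tilde k\tilde l,y)=\alpha(\tilde k,ly)\,\alpha(\tilde l,y),\qquad\alpha(z,y)=z\quad(z\in S^1).$$
\end{lemma}

\begin{proof}
Trivialize $P$ over an invariant neighborhood of $x$ in the slice. The action is then given by a cocycle $a:K\times Y\to\PU$ with $a(k,x)=f(k)$. Since $K$ is compact, after shrinking $Y$ we can use a local section of $\UU\to\PU$ to lift $a(k,y)f(k)^{-1}$ to a continuous $b(k,y)\in\UU$ with $b(k,x)=1$. Put $\alpha_0(\tilde k,y)=b(k,y)\tilde f(\tilde k)$.

The failure of the cocycle identity for $\alpha_0$ is a continuous $2$-cocycle $K\times K\times Y\to S^1$, which equals $1$ at $x$. After shrinking $Y$ again it has the form $e^{2\pi i\omega}$ with $|\omega|<1/4$. The coboundary of $\omega$ is integral and of absolute value less than $1$, so $\omega$ is a real cocycle. Averaging over $K$ shows that $\omega$ is a coboundary. Multiplying $\alpha_0$ by the corresponding function $K\times Y\to S^1$ gives $\alpha$.
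\end{proof}

\begin{theorem}\label{local}
A bundle over $X$ is stable if and only if it is locally standard.
\end{theorem}

\begin{proof}
For compact $K\subset G$, a Borel section of $G\to K\backslash G$ shows that $\HH_G$ restricts to $\HH_K=L^2(K)\otimes\HH$. For any $f:K\to\PU$, the representation $\tilde f\otimes\lambda$ on $\HH\otimes\HH_K$ contains each irreducible $W$ of weight one infinitely often. Indeed, if $V$ is an irreducible summand of $\tilde f$, then $V^*\otimes W$ is a representation of $K$, and so has a nonzero map to $L^2(K)$.

Let $P$ be stable, and take $Y,f,\alpha$ as in Lemma \ref{lift}. The element $[\alpha(\tilde k,y),\tilde f(\tilde k)]\in D$ depends only on $k$ and $y$. It makes $R=Y\times D$ into a $K$-equivariant lift of $P|_Y\times_Y(Y\times\PU_f)$. Apply Lemma \ref{fell} to the group $K$, with $s(y,[u,v])=v^{-1}u$. We get
$$P|_Y\cong P|_Y\otimes\HH_K\cong Y\times\PU_{f\otimes\lambda}.$$
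So $P$ is locally standard.

Conversely, let $P$ be locally standard. It suffices to find a continuous map $w:P\to Z$ with
\begin{equation}\label{absorb}
w(gpu)=(u^{-1}\otimes\lambda_g)\,w(p)\,u\qquad(g\in G,\ u\in\UU),
\end{equation}
since then $p\mapsto[p,w(p)]$ is an isomorphism $P\to P^{\st}$. Suppose that $P|_Y=Y\times\PU_f$ with $f$ stable. There is a unitary $w_0\in Z$ which intertwines $\tilde f$ with $\tilde f\otimes\lambda$. The formula
$$w\big(g(y,1)u\big)=(u^{-1}\otimes\lambda_g)\,w_0\,u$$
is well defined on $G\times_KP|_Y$, and solves \eqref{absorb} over $GY$.

To glue these solutions, apply \eqref{star} in the last tensor factor of $\HH\otimes L^2(G)\otimes\HH$, and define $\kappa:Z\times Z\times I\to Z$ by
$$\kappa(w,w',t)=\big((w'w^{-1})\star_t1\big)\,w.$$
This map is continuous, with $\kappa(w,w',0)=w$ and $\kappa(w,w',1)=w'$. It is equivariant for the action in \eqref{absorb}, because $J_t$ and $J_t'$ commute with $u\otimes\lambda_g$.

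Since $X/G$ is paracompact, we can choose local solutions $w_i$ and invariant functions $\tau_i:X\to I$ with the following properties. The supports of the $\tau_i$ form a locally finite family, $w_i$ is defined over a neighborhood of the support of $\tau_i$, and at every point some $\tau_i$ equals $1$. Order the indices totally. For $p\in P_x$, start from any $w\in Z$. Run through the indices with $\tau_i(x)>0$ in increasing order, each time replacing $w$ by $\kappa(w,w_i(p),\tau_i(x))$. The result does not depend on the starting element, since some $\tau_i(x)$ equals $1$; hence it satisfies \eqref{absorb}. It is continuous, because locally only finitely many indices occur and a step with $\tau_i(x)=0$ changes nothing.
\end{proof}

\subsection{Pointwise stable bundles}
A paracompact space is a \emph{$C$-space} if, for every sequence of open covers $\OO_1,\OO_2,\dots$, there are families $\mathcal V_k$ of pairwise disjoint open sets such that $\mathcal V_k$ refines $\OO_k$ and $\bigcup_k\mathcal V_k$ is a cover. Finite dimensional paracompact spaces are $C$-spaces, and so are countable dimensional hereditarily paracompact spaces, such as CW complexes \cite{AG}. The property passes to closed subspaces.

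The next result is an equivariant form of the triviality theorem of \cite{DD} for fields of Hilbert spaces over finite dimensional bases. The use of property $C$ to choose sections is modelled on Uspenskij's selection theorem \cite{Usp}.

\begin{theorem}\label{pointwise}
If $X/G$ is a $C$-space, every pointwise stable bundle over $X$ is stable. Hence, over such $X$, the isomorphism classes of pointwise stable bundles are in natural bijection with $[X,\BB]^G$ and with $H^3_G(X;\Z)$.
\end{theorem}

\begin{proof}
Fix $x$, take $Y$ and $\alpha$ from Lemma \ref{lift}, and write $L=\widetilde K$. Intersecting with a closed invariant neighborhood of $x$ contained in $GY$, we may assume that $Y$ is closed in $X$ and that $Y/K$ is a $C$-space.

Let $W$ be a finite dimensional unitary representation of $L$ of weight one. A \emph{$W$-section} is a continuous map $s$ from an invariant subset of $Y$ to $\Hom(W,\HH)$ such that $s(ly)=\alpha(l,y)s(y)l^{-1}$. Sections are defined on all of $Y$ unless we say otherwise.

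\smallskip
\emph{Step 1: perturbation.} Let $q$ be an isometric $W'$-section, let $s$ be a $W$-section with $q^*s=0$, and let $\epsilon>0$. We claim that there is an everywhere injective $W$-section $s'$ with $q^*s'=0$ and $\|s'-s\|\le\epsilon$.

We construct inductively locally finite covers $\OO_1,\OO_2,\dots$ of $Y$ by invariant open sets, and isometric $W$-sections $r_O$ on $\overline O$ for $O\in\OO_k$, such that
\begin{equation}\label{est}
q^*r_O=0,\qquad\|r_O^*s\|<\epsilon2^{-k-1},\qquad\|r_O^*r_{O'}\|<2^{-k-1}.
\end{equation}
The last inequality is required on $\overline O\cap\overline{O'}$ for all $O'\in\OO_j$ with $j<k$.

Let $y\in Y$. It lies in the closures of only finitely many earlier sets $O'$. The images of $q(y)$, $s(y)$ and these $r_{O'}(y)$ span a finite dimensional $L_y$-invariant subspace. By pointwise stability, there is an $L_y$-equivariant isometry from $W$ into its orthogonal complement. This isometry defines a $W$-section on the orbit of $y$. Extend it to $Y$ as a map into the Banach space $\Hom(W,\HH)$, average over $L$, and compose with $1-qq^*$. The resulting section $r$ is unchanged on the orbit, so $r(r^*r)^{-1/2}$ is defined and satisfies \eqref{est} on an invariant neighborhood of $y$. Let $\OO_k$ be a locally finite invariant open cover whose closures refine these neighborhoods.

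Property $C$ now gives an invariant open cover $V_1,V_2,\dots$ of $Y$ in which $V_k$ is a disjoint union of invariant open subsets of members of $\OO_k$. The $r_O$ thus define a section $r_k$ on $V_k$. Take a locally finite invariant partition of unity $\phi_k$ with supports in the $V_k$, and put
$$s'=s+\epsilon\sum_k\phi_kr_k.$$
Then $q^*s'=0$ and $\|s'-s\|\le\epsilon$. At any point there is a $k$ with $\phi_k\ge2^{-k}$, and there \eqref{est} gives
$$\|r_k^*s'-\epsilon\phi_k\|<\epsilon2^{-k-1}+\epsilon2^{-k-1}\le\epsilon\phi_k.$$
So $r_k^*s'$ is invertible, and $s'$ is injective.

\smallskip
\emph{Step 2: generating sections.} Let $W$ be an isotypical component of weight one in the left regular representation $L^2(L)$, and let $\xi$ belong to a fixed orthonormal basis of $\HH$. The formula
$$s(y)\varphi=\int_L\varphi(l)\,\alpha(l,l^{-1}y)\xi\,dl\qquad(\varphi\in W)$$
defines a $W$-section with $\|s\|\le1$. There are countably many of these sections.

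Their images span a dense subspace of $\HH$ at each $y$. Indeed, suppose that $\eta$ is orthogonal to all of them. The continuous function $l\mapsto\langle\alpha(l,l^{-1}y)\xi,\eta\rangle$ then integrates to zero against all representative functions of weight one. It does so against those of other weights because $\alpha(zl,\cdot)=z\alpha(l,\cdot)$. By the Peter--Weyl theorem the function vanishes. Taking $l=1$ gives $\langle\xi,\eta\rangle=0$ for all $\xi$, so $\eta=0$.

\smallskip
\emph{Step 3: trivialization.} List the sections of Step 2 as $W_n$-sections $s_n$, repeating each one infinitely often. Put $q_0=0$. Given an isometric $(W_1\oplus\dots\oplus W_{n-1})$-section $q_{n-1}$, apply Step 1 with $q=q_{n-1}$, $s=(1-qq^*)s_n$ and $\epsilon=1/n$, and put
$$q_n=q_{n-1}\oplus s'(s'^*s')^{-1/2}.$$
Then $q_n$ is isometric and $\|(1-q_nq_n^*)s_n\|\le1/n$. The $q_n$ define a strongly continuous equivariant family of isometries $\bigoplus_nW_n\to\HH$. By Step 2 and the last estimate, these isometries are onto. So they trivialize $P|_Y$ equivariantly. Each irreducible representation of weight one occurs infinitely often in $\bigoplus_nW_n$. Hence $P$ is locally standard, and Theorems \ref{local} and \ref{main} finish the proof.
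\end{proof}

Some condition on $X/G$ is necessary. The example that shows this is the one used in \cite{EU}.

\begin{proposition}
For $G=\Z/2$ there are two concordant, non-isomorphic bundles over a metrizable space, joined by a pointwise stable concordance. So no bundle classifies pointwise stable bundles over all paracompact $G$-spaces by $G$-homotopy classes of maps.
\end{proposition}

\begin{proof}
Let $X$ be the space of orthogonal projections on $\HH$ of infinite rank and corank, with the strong topology and the trivial action. Let the generator of $G$ act on $P=X\times\PU$ over the point $p$ by $2p-1$. This bundle is pointwise stable.

Suppose that $P$ were locally standard. Near any $p_0$ there would be a continuous $u(p)\in\UU$ with $u(p_0)=1$ and $u(p)^{-1}(2p-1)u(p)=\pm(2p_0-1)$. By continuity the sign is $+$ near $p_0$. So the tautological field $p\mapsto p\HH$ would be locally trivial, contrary to \cite[\S 16, Corollaire 2]{DD}. By Theorem \ref{local}, $P\not\cong P^{\st}$.

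The concordance of Lemma \ref{stab} joins $P$ to $P^{\st}$. It is pointwise stable, because for $0<t<1$ its isotropy representation is the direct sum of those at the two ends.
\end{proof}

\section{Groups for which properness can be dropped}\label{ch5}

An action on a simplicial tree is called proper if the vertex stabilizers are compact and open.

\begin{theorem}\label{trees}
Let $G$ be a locally compact group which is compactly generated, or countable and discrete. The following are equivalent.
\begin{enumerate}
\item[(a)] The map $\DD:\Bun^G_{st}(X)\to H^3_G(X;\Z)$ is bijective for every paracompact $G$-space $X$.
\item[(b)] Concordant stable bundles over any paracompact $G$-space are isomorphic.
\item[(c)] The group $G$ has a continuous proper isometric action on a simplicial tree or on the real line.
\end{enumerate}
\end{theorem}

Thus a finitely generated discrete group satisfies the conclusion of Theorem \ref{main}(3) for all of its actions exactly when it is virtually free. The conclusion also holds for all actions of $\R$ and of $SL_2(\mathbb Q_p)$.

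It is clear that (a) implies (b). We prove the other two implications in turn.

\subsection{Proof that (c) implies (a)}
By Theorem \ref{main}(3) it suffices to show that $H^n_c(G,X)=0$ for $n\ge2$. For a tree, let $A^0$ and $A^1$ be the spaces of real cellular cochains with the product topology. For the line, let them be the Fr\'echet spaces of smooth functions and smooth $1$-forms. In both cases
$$0\to\R\to A^0\to A^1\to0$$
is an exact sequence of topological $G$-modules, and integration from a base point is a continuous section. So the sequence stays exact after applying $C^\bullet(X;-)$.

By properness there is a function $c$ with $\int_Ggc\,dg=1$, as in Lemma \ref{cutoff}. For the tree it is a function on the vertices and unoriented edges, and for the line it can be chosen smooth. In \eqref{avg}, replace the factor $c(g^{-1}x)$ by multiplication by $gc$ on $A^j$. The resulting operator shows that $C^\bullet(X;A^j)$ is exact in positive degrees. The long exact sequence gives the claim.\qed

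\subsection{Proof that (b) implies (c)}
We first show that (b) implies
\begin{equation}\label{van}
H^2_c(G,X)=0\quad\text{for every paracompact $G$-space $X$.}
\end{equation}
Let $\omega\in C^2(X;\R)$ be a cocycle. The stable bundles over $X\times I$ with classes $\exp[t\omega]$ and $0$ have the same class $\DD$. They are concordant by Theorem \ref{main}, hence isomorphic by (b). So $[t\omega]=\iota(z)$ for some $z\in H^2_G(X\times I;\Z)$. The restrictions of $z$ to the two ends agree, so $[\omega]=0$.

We apply \eqref{van} to a single space. Let $\mathcal Z$ be the space of continuous functions $x:G^3\to\R$ with $dx=0$, not required to be invariant, with $G$ acting by left translation. It is a Fr\'echet space, since $G$ is $\sigma$-compact. An \emph{$n$-chain} is a finite real combination of points of $G^{n+1}$, and $\partial$ is the usual boundary.

\begin{lemma}\label{control}
Assume \eqref{van}. To each compact $S\subset G$ one can assign a compact $F_S\subset G$ so that the following holds. Let $x\in\mathcal Z$ and let $\sigma$ be a $2$-chain. Suppose that for every edge $(g,gs)$ occurring in $\partial\sigma$ there is a compact $S\ni s$ such that $x$ vanishes on $(gF_S)^3$. Then $x(\sigma)=0$.
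\end{lemma}

\begin{proof}
The function $(g_0,g_1,g_2,x)\mapsto x(g_0,g_1,g_2)$ is a cocycle in $C^2(\mathcal Z;\R)$. So there is a continuous invariant $b:G^2\times\mathcal Z\to\R$ with $d\,b(\cdot,\cdot,x)=x$ for all $x$.

By compactness of $S$, the function $b(e,s,x)$ is bounded for $s\in S$ and $x$ in a neighborhood of $0$. This neighborhood contains all $x$ that vanish on $F_S^3$, for a suitable compact set $F_S$. By invariance, if $x$ vanishes on $(gF_S)^3$, then $b(g,gs,tx)$ is bounded for $s\in S$ and $t\in\R$. Under the hypothesis of the lemma it follows that $t\,x(\sigma)=b(\partial\sigma,tx)$ is bounded in $t$. Hence $x(\sigma)=0$.
\end{proof}

\emph{Compactly generated groups.} Let $S$ be a compact symmetric generating neighborhood of $e$, and let $B(g,n)=gS^n$ be the balls of the word metric. Each ball is compact and lies in the interior of the next one. Choose an integer $R\geq1$ with $F_S\subset B(e,R)$.

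Let $v_0,\dots,v_k$ be a geodesic in the Cayley graph, and let $m=v_r$ be one of its vertices. We claim that every edge path from $v_k$ to $v_0$ meets $B(m,3R+2)$. Suppose that some path does not. Then $r$ and $k-r$ exceed $3R+2$. The path and the geodesic together form a loop $\ell$. Choose continuous functions $\chi,\psi$ on $G$ such that
\begin{align*}
\chi&=0\text{ on }B(v_0,r),&\chi&=1\text{ outside }B(v_0,r+1),\\
\psi&=1\text{ on }B(m,2R+1),&\psi&=0\text{ outside }B(m,2R+2).
\end{align*}
Put $\eta(g,h)=\psi(g)(\chi(h)-\chi(g))$.

For every vertex $v$ of $\ell$, the cocycle $d\eta$ vanishes on $B(v,R)^3$. Indeed, if $v=v_i$ with $|i-r|\le R+1$, then $\psi=1$ on this ball. If $v=v_i$ with $|i-r|>R+1$, then $\chi$ is constant on it. If $v$ lies on the other path, then $\psi=0$ on it. Applying Lemma \ref{control} to $x=d\eta$ and the cone on $\ell$, we get $\eta(\ell)=0$.

On the other hand, along the geodesic $\chi$ changes only between $v_r$ and $v_{r+2}$, where $\psi=1$. So the geodesic contributes $1$ to $\eta(\ell)$, while the other path contributes $0$. This contradiction proves the claim. (Compare the argument of Fujiwara and Whyte \cite{FW} for spaces of asymptotic dimension one.)

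The claim is Manning's bottleneck property, and a geodesic space with this property is quasi-isometric to a tree \cite[Theorem 4.6]{Man}. A compactly generated locally compact group that is quasi-isometric to a tree has a continuous proper cocompact isometric action on a locally finite tree or on the line \cite[Theorem 4.A.1]{Cor}. This proves (c).

\smallskip
\emph{Countable discrete groups.} Property \eqref{van} passes to every subgroup $H$, by Shapiro's lemma applied to the spaces $G\times_HY$. By the previous case, every finitely generated subgroup is virtually free, and so has real cohomological dimension at most one. Since $G$ is an increasing union of a sequence of such subgroups, Milnor's $\lim^1$ sequence gives $\mathrm{cd}_\R G\le2$. So $H^2(G;-)$ is right exact on $\R G$-modules. We show that it vanishes on every free module $\bigoplus_{j\in J}\R G$.

A homogeneous $n$-cochain with values in this module is the same as a family of functions $x_j:G^{n+1}\to\R$ satisfying a finiteness condition: for each $G$-orbit in $G^{n+1}$, there are only finitely many pairs $(j,\tau)$ with $\tau$ in the orbit and $x_j(\tau)\ne0$. Given a $2$-cocycle $(x_j)$, put
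$$A_j=\big\{(g,gs)\in G^2:x_j\text{ does not vanish on }(gF_{\{s\}})^3\big\}.$$
Each $F_{\{s\}}$ is finite, so for fixed $s$ there are only finitely many $(j,g)$ with $(g,gs)\in A_j$.

By Lemma \ref{control}, $x_j$ vanishes on every $2$-chain whose boundary has no term in $A_j$. As a linear form on $2$-chains it therefore factors through $\sigma\mapsto(\partial\sigma)|_{A_j}$. Hence $x_j=d\eta_j$ for a function $\eta_j$ supported in $A_j$. The family $(\eta_j)$ satisfies the finiteness condition, so $(x_j)$ is a coboundary.

By right exactness $H^2(G;-)=0$ on all $\R G$-modules, that is, $\mathrm{cd}_\R G\le1$. By Dunwoody's theorem \cite{Dun}, such a group acts on a tree with finite stabilizers.\qed

\begin{thebibliography}{99}

\bibitem{AG} D.~F. Addis and J.~H. Gresham, \emph{A class of infinite-dimensional spaces. Part I: Dimension theory and Alexandroff's problem}, Fund. Math. 101 (1978), 195--205.

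\bibitem{AS} M.~Atiyah and G.~Segal, \emph{Twisted K-theory}, Ukr. Mat. Visn. 1 (2004), 287--330.

\bibitem{BEJU} N.~B\'arcenas, J.~Espinoza, M.~Joachim and B.~Uribe, \emph{Universal twist in equivariant K-theory for proper and discrete actions}, Proc. London Math. Soc. 108 (2014), 1313--1350; arXiv:1202.1880.

\bibitem{Cor} Y.~Cornulier, \emph{On the quasi-isometric classification of locally compact groups}, in: New directions in locally compact groups, Cambridge Univ. Press, 2018; arXiv:1212.2229.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem{tD1} T.~tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem{tD2} T.~tom Dieck, \emph{Algebraic topology}, European Math. Soc., 2008.

\bibitem{DD} J.~Dixmier and A.~Douady, \emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France 91 (1963), 227--284.

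\bibitem{Dold} A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. 78 (1963), 223--255.

\bibitem{Dun} M.~J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. 38 (1979), 193--215.

\bibitem{EU} J.~Espinoza and B.~Uribe, \emph{Topological properties of spaces of projective unitary representations}, Rev. Acad. Colomb. Cienc. 40 (2016); arXiv:1511.06785.

\bibitem{FHT} D.~S. Freed, M.~J. Hopkins and C.~Teleman, \emph{Loop groups and twisted K-theory I}, J. Topol. 4 (2011), 737--798.

\bibitem{FW} K.~Fujiwara and K.~Whyte, \emph{A note on spaces of asymptotic dimension one}, Algebr. Geom. Topol. 7 (2007), 1063--1070.

\bibitem{Gir} J.~Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem{GMM} B.~J. Guillou, J.~P. May and M.~Merling, \emph{Categorical models for equivariant classifying spaces}, Algebr. Geom. Topol. 17 (2017); arXiv:1201.5178.

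\bibitem{KMRW} A.~Kumjian, P.~S. Muhly, J.~N. Renault and D.~P. Williams, \emph{The Brauer group of a locally compact groupoid}, Amer. J. Math. 120 (1998), 901--954.

\bibitem{LU} W.~L\"uck and B.~Uribe, \emph{Equivariant principal bundles and their classifying spaces}, Algebr. Geom. Topol. 14 (2014), 1925--1995.

\bibitem{Man} J.~F. Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. 9 (2005), 1147--1185.

\bibitem{May} J.~P. May, \emph{Some remarks on equivariant bundles and classifying spaces}, Ast\'erisque 191 (1990), 239--253.

\bibitem{MS} M.~Murayama and K.~Shimakawa, \emph{Universal equivariant bundles}, Proc. Amer. Math. Soc. 123 (1995), 1289--1295.

\bibitem{PR} J.~A. Packer and I.~Raeburn, \emph{Twisted crossed products of $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. 106 (1989), 293--311.

\bibitem{Pal} R.~S. Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann. of Math. 73 (1961), 295--323.

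\bibitem{SS} H.~Sati and U.~Schreiber, \emph{Equivariant principal $\infty$-bundles}, arXiv:2112.13654.

\bibitem{Seg} G.~Segal, \emph{Cohomology of topological groups}, Symposia Mathematica IV, Academic Press, 1970, 377--387.

\bibitem{Tu} J.-L. Tu, \emph{Groupoid cohomology and extensions}, Trans. Amer. Math. Soc. 358 (2006), 4721--4747.

\bibitem{TXL} J.-L. Tu, P.~Xu and C.~Laurent-Gengoux, \emph{Twisted K-theory of differentiable stacks}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 841--910.

\bibitem{Usp} V.~V. Uspenskij, \emph{A selection theorem for $C$-spaces}, Topology Appl. 85 (1998), 351--374.

\end{thebibliography}

\end{document}
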